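\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\B}{\mc{B}}
\newcommand{\ten}{\otimes}
\newcommand{\oten}{\overline{\otimes}}
\newcommand{\id}{\textnormal{id}}
\newcommand{\om}{\omega}
\newcommand{\Gam}{\Gamma}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\LI}{L^\infty(\G)}
\newcommand{\LIH}{L^\infty(\wh{\G})}
\newcommand{\LO}{L^1(\G)}
\newcommand{\LOH}{L^1(\wh{\G})}
\newcommand{\LT}{L^2(\G)}
\newcommand{\LIQ}{L^\infty(\Q)}
\newcommand{\LOQH}{L^1(\wh{\Q})}
\newcommand{\Mcb}{M^l_{cb}(A(\G))}
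\newcommand{\Ker}{\mc{N}}

\begin{document}

\title[Extensions and the approximation property]{Extensions, exactness and the approximation property of locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the approximation property of Haagerup and Kraus is stable under arbitrary extensions of locally compact quantum groups. The main theorem also covers quotients whose kernel is only a coideal: if a quotient of $\G$ has the approximation property, then $\G$ has it if and only if the kernel does. We apply this to cocycle bicrossed products and to non-unimodular discrete quantum groups whose reduced $C^*$-algebra carries a trace. We also prove that every locally compact quantum group with the approximation property is exact. No regularity, countability or Kac type assumption is made.
\end{abstract}
\maketitle

\section{Introduction}

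The approximation property (AP) of a locally compact group was introduced by Haagerup and Kraus \cite{HK} as a weakening of weak amenability. Its main advantage is that it survives extensions: if a closed normal subgroup $H$ of $G$ and the quotient $G/H$ have the AP, then so does $G$ \cite[Theorem 1.15]{HK}. Weak amenability has no such permanence, as $\mathbb{Z}^2\rtimes SL(2,\mathbb{Z})$ shows. The AP is nevertheless a real restriction. It fails for $SL(3,\mathbb{Z})$ \cite{LdlS}, and it implies exactness, by \cite{HK} for discrete groups and by Suzuki \cite{Su} in general (see also \cite{CN}).

The AP was carried over to Kac algebras by Kraus and Ruan \cite{KR}, and to locally compact quantum groups by Crann \cite{Cr} and by Daws, Krajczok and Voigt \cite{DKV}. In \cite{DKV} it is shown to pass to closed quantum subgroups, to direct limits and free products of discrete quantum groups, and to duals of double crossed products. Crann, De Ro and Krajczok \cite{CDK} have recently characterized it through crossed products of dual operator spaces. To our knowledge, stability under general extensions has remained open, and the passage from the AP to exactness has been available only for groups and for discrete quantum groups.

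In this paper we settle both problems. A quotient $\Q$ of a locally compact quantum group $\G$ has a kernel $\Ker=\LIH\cap\LIQ'$. This is a coideal of $\LIH$, and it need not come from a quantum subgroup. The AP makes sense for $\Ker$, and our main result (Theorem \ref{t:main}) states that, whenever $\Q$ has the AP,
$$\G\ \text{has the AP}\quad\Longleftrightarrow\quad\Ker\ \text{has the AP}.$$
When $\Ker$ is the algebra of a normal quantum subgroup, this is the extension theorem of Haagerup and Kraus for all locally compact quantum groups. It applies in particular to the cocycle bicrossed products of Vaes and Vainerman \cite{VV}. General kernels give a consequence with no classical counterpart: a discrete quantum group whose reduced $C^*$-algebra has a tracial state inherits the AP from its largest unimodular quotient. Our second theorem (Theorem \ref{t:exact}) states that every locally compact quantum group with the AP is exact.

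The classical proof of the extension theorem induces multipliers from $H$ to $G$ by convolution with compactly supported functions. We do not construct any multipliers. Instead we use the reformulation of the AP according to which each element of a suitable module lies in the weak* closure of its own orbit. This point of view is due to Crann and Neufang \cite{CN} and Andreou \cite{An} for groups, and was developed for quantum groups in \cite{CDK}. We encode the orbit of an operator under $\wh{\Q}$ in a single operator on a larger Hilbert space, by the stabilization familiar from Takesaki duality. The new operator is fixed by $\wh{\Q}$, so it can be approximated using the kernel alone. For exactness, we adapt the use of multipliers on crossed products from \cite{Su,CN}, and replace compact supports by Fell's absorption principle.

Section 2 collects two elementary facts on slice maps. Section 3 fixes our conventions for quantum groups, multipliers, quotients and crossed products. In section 4 we study the module structures that representations of $\LI$ induce on $\B(\mc{H})$. Section 5 contains the proofs of the two theorems and the applications.

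\section{Preliminaries}

We write $\oten$ for the von Neumann algebra tensor product, $\ten$ for the Hilbert space or minimal $C^*$-tensor product, and $[\,\cdot\,]$ for the norm closed linear span. Representations of von Neumann algebras are normal and unital. Normal functionals on a von Neumann subalgebra are extended to normal functionals on the ambient algebra when convenient.

Let $M$ be a von Neumann algebra, let $N\subseteq M$ be a von Neumann subalgebra, and let $(\Phi_i)$ be a net of normal completely bounded maps on $M$. We say that $(\Phi_i)$ \emph{converges stably to the identity on $N$} if
$$(\Phi_i\ten\id)(x)\rightarrow x\quad\text{weak*},\qquad x\in N\oten\B(\ell^2).$$
The net is not assumed to be bounded.

\begin{lem}\label{l:stable} Let $N\subseteq M$ and $(\Phi_i)$ be as above.
\begin{enumerate}
\item If $(\Phi_i)$ converges stably to the identity on $N$, then the displayed convergence holds with any Hilbert space in place of $\ell^2$.
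\item If $\sup_i\norm{\Phi_i}_{cb}<\infty$ and $\Phi_i(x)\rightarrow x$ weak* for all $x\in N$, then $(\Phi_i)$ converges stably to the identity on $N$.
\item Let $\mc{S}$ be a set of normal completely bounded maps on $M$. Suppose that every $x\in M\oten\B(\ell^2)$ lies in the weak* closure of $\{(\Phi\ten\id)(x)\mid\Phi\in\mc{S}\}$. Then some net in $\mc{S}$ converges stably to the identity on $M$.
\end{enumerate}
\end{lem}

\begin{proof} (1) A normal functional on $M\oten\B(\mc{H})$ is a countable sum of vector functionals. It therefore factors through the compression to $M\oten\B(\mc{H}_0)$ for a separable subspace $\mc{H}_0$, and this compression commutes with $\Phi_i\ten\id$.

(2) The convergence holds against product functionals. These span a norm dense subspace of the predual, and the net $((\Phi_i\ten\id)(x))$ is bounded.

(3) Given $x_1,\dots,x_n\in M\oten\B(\ell^2)$, apply the hypothesis to the element $x_1\oplus\cdots\oplus x_n$ of $M\oten\B(\ell^2\ten\mathbb{C}^n)\cong M\oten\B(\ell^2)$. This gives a single $\Phi\in\mc{S}$ that moves each $x_k$ within a prescribed weak* neighbourhood of $x_k$. Such choices form the required net.\end{proof}

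For a weak* closed subspace $X\subseteq\B(\mc{H})$ and a Hilbert space $\mc{K}$, consider the Fubini product
$$\mc{F}(\mc{K},X)=\{z\in\B(\mc{K}\ten\mc{H})\mid(\rho\ten\id)(z)\in X\ \text{for all}\ \rho\in\B(\mc{K})_*\}.$$

\begin{lem}\label{l:fubini} The space $\mc{F}(\mc{K},X)$ is weak* closed and is a bimodule over $\B(\mc{K})\ten1$. If $\mc{K}=\mc{K}_1\ten\mc{K}_2$, then membership can be tested on product functionals, and $(\om\ten\id\ten\id)(z)\in\mc{F}(\mc{K}_2,X)$ for all $z\in\mc{F}(\mc{K},X)$ and $\om\in\B(\mc{K}_1)_*$.
\end{lem}

\begin{proof} Slice maps are weak* continuous, $\B(\mc{K})_*$ is a $\B(\mc{K})$-bimodule, and product functionals span a norm dense subspace of $\B(\mc{K}_1\ten\mc{K}_2)_*$. The last assertion follows by composing slices.\end{proof}

\section{Locally Compact Quantum Groups}

We use the framework of Kustermans and Vaes \cite{KV1,KV2}. A locally compact quantum group $\G$ has a von Neumann algebra $\LI\subseteq\B(\LT)$ with predual $\LO$, a co-multiplication $\Gam$, a unitary antipode $R$ and a reduced $C^*$-algebra $C_0(\G)$. Objects belonging to the dual $\wh{\G}$ carry a hat. The left fundamental unitary $W\in\LI\oten\LIH$ lies in $M(C_0(\G)\ten C_0(\wh{\G}))$, and $\wh{W}=\sigma W^*\sigma$, where $\sigma$ is the flip. We have
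$$\Gam(y)=W^*(1\ten y)W,\quad\wh{\Gam}(x)=\wh{W}^*(1\ten x)\wh{W},\qquad y\in\LI,\ x\in\LIH.$$
Writing $\Gam^{op}$ for the flipped co-multiplication, it follows that
\begin{equation}\label{e:op}\wh{W}(y\ten1)\wh{W}^*=\Gam^{op}(y),\qquad W(x\ten1)W^*=\wh{\Gam}^{op}(x).\end{equation}
The pentagonal relation gives
\begin{equation}\label{e:legs}(\wh{\Gam}\ten\id)(\wh{W})=\wh{W}_{13}\wh{W}_{23},\qquad(\id\ten\Gam)(\wh{W})=\wh{W}_{13}\wh{W}_{12}.\end{equation}
The slices $(\id\ten f)(\wh{W})$, $f\in\LO$, are norm dense in $C_0(\wh{\G})$, and $(\wh{R}\ten R)(\wh{W})=\wh{W}$.

The right fundamental unitary $V\in\LIH'\oten\LI$ satisfies $\Gam(y)=V(y\ten1)V^*$. If $J$ and $\wh{J}$ are the modular conjugations of the left Haar weights, then $V=(\wh{J}\ten\wh{J})\wh{W}(\wh{J}\ten\wh{J})$ and $(J\ten\wh{J})\wh{W}(J\ten\wh{J})=\wh{W}^*$ \cite[\S2]{KV2}. Hence
\begin{equation}\label{e:V}V=(u\ten1)\wh{W}^*(u^*\ten1),\qquad\text{where}\ u=\wh{J}J.\end{equation}

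The \emph{Fourier algebra} $A(\G)$ consists of the elements $\wh{\lambda}(\om)=(\om\ten\id)(\wh{W})$, $\om\in\LOH$. An element $a\in\LI$ is a \emph{completely bounded left multiplier} if there is a normal completely bounded map $\Theta(a)$ on $\LIH$ with
\begin{equation}\label{e:mult}(\Theta(a)\ten\id)(\wh{W})=(1\ten a)\wh{W}.\end{equation}
These elements form a Banach algebra $\Mcb$ under the norm $\norm{\Theta(a)}_{cb}$. It is the dual of $Q^l(A(\G))$, the norm closure of $\LO$ in $\Mcb^*$ (see \cite[\S3]{HNR} and \cite[\S3]{DKV}). By (\ref{e:legs}), every $\wh{\lambda}(\om)$ is a multiplier, with
$$\Theta_\om:=\Theta(\wh{\lambda}(\om))=(\om\ten\id)\circ\wh{\Gam}.$$
We say that $\G$ has the \emph{approximation property} if $1$ lies in the weak* closure of $A(\G)$ in $\Mcb$. We shall use the following characterization.

\begin{thrm}\label{t:DKV}\cite[Theorem 4.4]{DKV} A locally compact quantum group $\G$ has the AP if and only if there is a net $(\om_i)$ in $\LOH$ such that $(\Theta_{\om_i})$ converges stably to the identity on $\LIH$.\end{thrm}

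By Lemma \ref{l:stable}(2), $\G$ has the AP whenever $\wh{\G}$ is co-amenable, that is, whenever $\LOH$ has a bounded approximate identity.

A \emph{quotient} of $\G$ is a locally compact quantum group $\Q$ together with a normal unital embedding $\LIQ\subseteq\LI$ that respects the co-multiplications. Equivalently, $\wh{\Q}$ is a closed quantum subgroup of $\wh{\G}$ in the sense of Vaes (see \cite{DKSS}). The \emph{kernel} of the quotient is the von Neumann algebra
$$\Ker=\LIH\cap\LIQ',$$
where the commutant is taken in $\B(\LT)$. We say that \emph{$\Ker$ has the AP} if there is a net $(\om_i)$ in $\LOH$ such that $(\Theta_{\om_i})$ converges stably to the identity on $\Ker$.

Suppose that $\Ker=L^\infty(\wh{\Hh})$ for a locally compact quantum group $\Hh$, with matching co-multiplications. Then $\G$ is called an \emph{extension of $\Q$ by $\Hh$}. This is the notion of short exact sequence of Vaes and Vainerman, which is self-dual \cite[\S3]{VV}. It says that $\Hh$ is a closed normal quantum subgroup of $\G$ with $\G/\Hh=\Q$. For a group $G$ with closed normal subgroup $H$, we have $\LIQ=L^\infty(G/H)$ and $\Ker=VN(H)$.

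Finally, a \emph{$\G$-$C^*$-algebra} is a $C^*$-algebra $A$ with a non-degenerate $*$-homomorphism $\alpha:A\rightarrow M(C_0(\G)\ten A)$ such that
$$(\Gam\ten\id)\alpha=(\id\ten\alpha)\alpha,\qquad[\alpha(A)(C_0(\G)\ten1)]=C_0(\G)\ten A.$$
Its \emph{reduced crossed product} is the $C^*$-algebra
$$\G\ltimes A=[(C_0(\wh{\G})\ten1)\alpha(A)]\subseteq M(\mc{K}(\LT)\ten A),$$
and the maps $x\mapsto x\ten1$ and $\alpha$ are non-degenerate into $M(\G\ltimes A)$ (see \cite[\S5]{BSV}). Let $0\rightarrow I\rightarrow A\xrightarrow{q}B\rightarrow0$ be an equivariant exact sequence of $\G$-$C^*$-algebras. Then $\G\ltimes I$ identifies with the ideal $[(C_0(\wh{\G})\ten1)\alpha(I)]$ of $\G\ltimes A$. The map $\id\ten q$ sends $\G\ltimes A$ onto $\G\ltimes B$ and annihilates this ideal. We say that $\G$ is \emph{exact} if, for every such sequence, the kernel of $\id\ten q$ in $\G\ltimes A$ equals $\G\ltimes I$.

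\section{$\B(\mc{H})\curvearrowleft\LOH$}

Let $\pi:\LI\rightarrow\B(\mc{H})$ be a representation and put $\wh{W}^\pi=(\id\ten\pi)(\wh{W})$. We define
$$\gamma_\pi:\B(\mc{H})\ni T\mapsto\wh{W}^{\pi*}(1\ten T)\wh{W}^\pi\in\LIH\oten\B(\mc{H}).$$
This is an injective normal $*$-homomorphism, and $(\id\ten\gamma_\pi)\gamma_\pi=(\wh{\Gam}\ten\id)\gamma_\pi$ by (\ref{e:legs}). Thus $\B(\mc{H})$ is a right $\LOH$-module under
$$T\lhd\om=(\om\ten\id)\gamma_\pi(T),\qquad T\in\B(\mc{H}),\ \om\in\LOH,$$
and we have
\begin{equation}\label{e:intertwine}\gamma_\pi(T\lhd\om)=(\Theta_\om\ten\id)\gamma_\pi(T).\end{equation}
If $\pi(y)=y\ten1$ on $\LT\ten\ell^2$ and $T\in\LIH\oten\B(\ell^2)$, then $T\lhd\om=(\Theta_\om\ten\id)(T)$.

\begin{prop}\label{p:converge} Suppose that $(\Theta_{\om_i})$ converges stably to the identity on a von Neumann subalgebra $N\subseteq\LIH$. If $T\in\B(\mc{H})$ satisfies $\gamma_\pi(T)\in N\oten\B(\mc{H})$, then $T\lhd\om_i\rightarrow T$ weak*.\end{prop}

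\begin{proof} By (\ref{e:intertwine}) and Lemma \ref{l:stable}(1), $\gamma_\pi(T\lhd\om_i)\rightarrow\gamma_\pi(T)$ weak*. Since $\gamma_\pi$ is an injective normal $*$-homomorphism, every normal functional on $\B(\mc{H})$ has the form $\rho\circ\gamma_\pi$ with $\rho$ normal.\end{proof}

For the rest of this section we fix a quotient $\Q$ of $\G$ with kernel $\Ker$. Let $\wh{W}_\Q\in L^\infty(\wh{\Q})\oten\LIQ$ be the left fundamental unitary of $\wh{\Q}$. Applying the above construction to $\Q$ and $\pi|_{\LIQ}$, we obtain a unitary $\wh{W}_\Q^\pi$, a homomorphism
$$\beta_\pi:\B(\mc{H})\ni T\mapsto\wh{W}_\Q^{\pi*}(1\ten T)\wh{W}_\Q^\pi\in L^\infty(\wh{\Q})\oten\B(\mc{H}),$$
and a module action $T\lhd_\Q\nu=(\nu\ten\id)\beta_\pi(T)$, $\nu\in\LOQH$. The next three propositions relate the two module structures. The first shows that operators fixed by $\wh{\Q}$ only see the kernel.

\begin{prop}\label{p:kernel} If $z\in\pi(\LIQ)'$, then $\gamma_\pi(z)\in\Ker\oten\B(\mc{H})$.\end{prop}

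\begin{proof} Let $y\in\LIQ$. By (\ref{e:op}),
$$\wh{W}^\pi(y\ten1)\wh{W}^{\pi*}=(\id\ten\pi)\Gam^{op}(y)\in\LIQ\oten\pi(\LIQ),$$
and this operator commutes with $1\ten z$. Hence $y\ten1$ commutes with $\gamma_\pi(z)$. As $\gamma_\pi(z)\in\LIH\oten\B(\mc{H})$, all of its matrix entries lie in $\LIH\cap\LIQ'=\Ker$.\end{proof}

Taking $\pi=\id$, we see that $\wh{\Gam}(\Ker)\subseteq\Ker\oten\LIH$, so $\Ker$ is a coideal.

\begin{prop}\label{p:ideal} Let $\nu\in\LOQH$ and $\om\in\LOH$. There exists $\om'\in\LOH$ such that
$$(T\lhd_\Q\nu)\lhd\om=T\lhd\om',\qquad T\in\B(\mc{H}).$$
\end{prop}

\begin{proof} Let $Z$ denote $\wh{W}_\Q$ viewed as a unitary on $L^2(\Q)\ten\LT$. Using (\ref{e:op}) for $\G$ and (\ref{e:legs}) for $\Q$, we get
$$\wh{W}_{23}Z_{12}\wh{W}_{23}^*=(\id\ten\Gam^{op})(Z)=Z_{12}Z_{13},$$
that is,
\begin{equation}\label{e:Z}Z_{13}\wh{W}_{23}=Z_{12}^*\wh{W}_{23}Z_{12}.\end{equation}
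Apply $\pi$ to the third leg. Since $Z_{12}$ commutes with $1\ten1\ten T$, we obtain
\begin{align*}(\id\ten\gamma_\pi)\beta_\pi(T)&=\wh{W}^{\pi*}_{23}(\wh{W}^{\pi*}_\Q)_{13}(1\ten1\ten T)(\wh{W}^\pi_\Q)_{13}\wh{W}^\pi_{23}\\
&=Z_{12}^*\,\gamma_\pi(T)_{23}\,Z_{12}.\end{align*}
Slicing the first two legs with $\nu\ten\om$ gives the claim, with $\om'(x)=(\nu\ten\om)(Z^*(1\ten x)Z)$ for $x\in\LIH$.\end{proof}

Given a second representation $\kappa:\LI\rightarrow\B(\mc{K})$, we write $\kappa\times\pi=(\kappa\ten\pi)\circ\Gam$, a representation on $\mc{K}\ten\mc{H}$. By (\ref{e:legs}),
\begin{equation}\label{e:tensor}\wh{W}^{\kappa\times\pi}=\wh{W}^\pi_{13}\wh{W}^\kappa_{12}.\end{equation}
The order of the two factors will matter in the proof of Theorem \ref{t:main}. We now encode the whole $\LOQH$-orbit of an operator in one fixed operator.

\begin{prop}\label{p:encode} There is a representation $\kappa:\LI\rightarrow\B(\mc{K})$ with the following property. For every representation $\pi$ on $\mc{H}$ and every $T\in\B(\mc{H})$, there exists $z\in(\kappa\times\pi)(\LIQ)'$ such that
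$$\{(\rho\ten\id)(z)\mid\rho\in\B(\mc{K})_*\}=T\lhd_\Q\LOQH.$$
\end{prop}

\begin{proof} The algebra $\LIQ$ acts faithfully on $\LT$, so its standard representation on $L^2(\Q)$ is contained in a multiple of this one. We may therefore choose a set $S$ and an isometry $v:L^2(\Q)\rightarrow\mc{K}:=\LT\ten\ell^2(S)$ such that
$$vy=\kappa(y)v,\qquad y\in\LIQ,$$
where $\kappa:\LI\rightarrow\B(\mc{K})$ is the amplification.

Let $V_\Q$ and $u_\Q$ be the unitaries in (\ref{e:V}) for the quantum group $\Q$, and put $V^\pi=(\id\ten\pi)(V_\Q)$. Then
$$z_0:=V^\pi(1\ten T)V^{\pi*}=(u_\Q\ten1)\beta_\pi(T)(u_\Q^*\ten1)\in\B(L^2(\Q)\ten\mc{H}).$$
For $y\in\LIQ$, the operator $z_0$ commutes with $V^\pi(y\ten1)V^{\pi*}=(\id\ten\pi)\Gam(y)$, where the first leg acts on $L^2(\Q)$. Since $\Gam(y)\in\LIQ\oten\LIQ$, the isometry $v\ten1$ intertwines this representation of $\LIQ$ with the restriction of $\kappa\times\pi$. Hence
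$$z:=(v\ten1)z_0(v^*\ten1)=(w\ten1)\beta_\pi(T)(w^*\ten1),\qquad w=vu_\Q,$$
commutes with $(\kappa\times\pi)(\LIQ)$.

For $\rho\in\B(\mc{K})_*$ we have $(\rho\ten\id)(z)=T\lhd_\Q\nu$, where $\nu=\rho(w\cdot w^*)|_{L^\infty(\wh{\Q})}$. Every $\nu\in\LOQH$ has this form, because $w$ is an isometry.\end{proof}

\section{Main Theorem \& Applications}

With these preparations we can prove the main theorem.

\begin{thrm}\label{t:main} Let $\G$ be a locally compact quantum group, and let $\Q$ be a quotient of $\G$ with kernel $\Ker$. Assume that $\Q$ has the AP. Then the following are equivalent:
\begin{enumerate}
\item $\G$ has the AP;
\item $\Ker$ has the AP;
\item for every representation $\pi$ of $\LI$, each $z\in\pi(\LIQ)'$ lies in the weak* closure of $z\lhd\LOH$.
\end{enumerate}
\end{thrm}

\begin{proof} $(1)\Rightarrow(2)$: This is immediate from Theorem \ref{t:DKV}.

$(2)\Rightarrow(3)$: Combine Propositions \ref{p:kernel} and \ref{p:converge}.

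$(3)\Rightarrow(1)$: Let $\pi$ be a representation of $\LI$ on $\mc{H}$, let $T\in\B(\mc{H})$, and let $X$ be the weak* closure of the subspace $T\lhd\LOH$. We will show that $T\in X$.

Choose $\kappa$ and $z\in\B(\mc{K}\ten\mc{H})$ as in Proposition \ref{p:encode}, and consider
$$Y=\wh{W}^{\pi*}_{13}\,z_{23}\,\wh{W}^\pi_{13}\in\B(\LT\ten\mc{K}\ten\mc{H}).$$
Let $\om\in\B(\LT)_*$ and $\rho\in\B(\mc{K})_*$. Then $(\rho\ten\id)(z)=T\lhd_\Q\nu$ for some $\nu\in\LOQH$, so by Proposition \ref{p:ideal},
$$(\om\ten\rho\ten\id)(Y)=(T\lhd_\Q\nu)\lhd\om\in X.$$
Thus $Y\in\mc{F}(\LT\ten\mc{K},X)$ by Lemma \ref{l:fubini}. By (\ref{e:tensor}),
$$\gamma_{\kappa\times\pi}(z)=\wh{W}^{\kappa*}_{12}\,Y\,\wh{W}^\kappa_{12}.$$
The unitary $\wh{W}^\kappa_{12}$ acts only on $\LT\ten\mc{K}$, so $\gamma_{\kappa\times\pi}(z)$ also lies in $\mc{F}(\LT\ten\mc{K},X)$. Slicing the first leg, we find that
$$z\lhd\om\in\mc{F}(\mc{K},X),\qquad\om\in\LOH,$$
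for the module structure given by $\kappa\times\pi$.

Now $z$ commutes with $(\kappa\times\pi)(\LIQ)$, and $\mc{F}(\mc{K},X)$ is weak* closed. Hence (3) gives $z\in\mc{F}(\mc{K},X)$. By the choice of $z$, this says that
$$T\lhd_\Q\LOQH\subseteq X.$$
Since $\Q$ has the AP, Theorem \ref{t:DKV} and Proposition \ref{p:converge}, both applied to $\Q$, give a net $(\nu_j)$ in $\LOQH$ with $T\lhd_\Q\nu_j\rightarrow T$ weak*. Therefore $T\in X$.

Finally, take $\pi(y)=y\ten1$ on $\LT\ten\ell^2$. We have shown that every $T\in\LIH\oten\B(\ell^2)$ lies in the weak* closure of $\{(\Theta_\om\ten\id)(T)\mid\om\in\LOH\}$. By Lemma \ref{l:stable}(3) and Theorem \ref{t:DKV}, $\G$ has the AP.\end{proof}

When the kernel comes from a normal quantum subgroup, we obtain the extension theorem.

\begin{cor}\label{c:extension} Let $\G$ be an extension of $\Q$ by $\Hh$, and assume that $\Q$ has the AP. Then $\G$ has the AP if and only if $\Hh$ does. In particular, the class of locally compact quantum groups with the AP is closed under extensions.\end{cor}

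\begin{proof} Here $\Ker=L^\infty(\wh{\Hh})$, and $\wh{\Gam}$ restricts to the co-multiplication of $\wh{\Hh}$. For $\om\in\LOH$, the restriction of $\Theta_\om$ to $\Ker$ is therefore the corresponding map for $\Hh$ and the functional $\om|_{\Ker}$. Every element of $L^1(\wh{\Hh})$ is such a restriction. By Theorem \ref{t:DKV}, $\Ker$ has the AP if and only if $\Hh$ does, and Theorem \ref{t:main} applies.\end{proof}

\begin{remark} The AP does not pass from $\G$ to $\Q$, even for groups, since $SL(3,\mathbb{Z})$ is a quotient of a free group \cite{LdlS}. The proof of Theorem \ref{t:main} takes two successive limits and gives no bound on the approximating multipliers. None can be expected, because weak amenability is not preserved by extensions.\end{remark}

A cocycle matched pair $(\G_1,\G_2)$ of locally compact quantum groups gives rise to a cocycle bicrossed product $\G$, for which $\LI$ is a cocycle crossed product of $L^\infty(\G_2)$ by $\G_1$. It is an extension of $\G_2$ by $\wh{\G}_1$ \cite[\S\S2--3]{VV}. Conventions in the literature differ by passing to opposite or commutant quantum groups, which does not affect the AP \cite[\S4]{DKV}.

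\begin{cor}\label{c:bicrossed} Let $\G$ be a cocycle bicrossed product of $\G_1$ and $\G_2$, and assume that $\G_2$ has the AP. Then $\G$ has the AP if and only if $\wh{\G}_1$ does. In particular, $\G$ has the AP if $\G_1$ is co-amenable, for instance if $\G_1$ is an arbitrary locally compact group.\end{cor}

\begin{proof} Apply Corollary \ref{c:extension}, and recall that $\wh{\G}_1$ has the AP when $\G_1$ is co-amenable.\end{proof}

Our next application uses kernels that need not be quantum subgroups. Let $\G$ be discrete. Write $\mc{O}(\wh{\G})$ for the Hopf $*$-algebra of the compact quantum group $\wh{\G}$, with co-unit $\varepsilon$, and $C(\wh{\G})$ for its reduced $C^*$-algebra. Quotients $\Q$ of $\G$ correspond to surjective morphisms $p:\mc{O}(\wh{\G})\rightarrow\mc{O}(\wh{\Q})$ of Hopf $*$-algebras, through the relation $(p\ten\id)(\wh{W})=\wh{W}_\Q$ (see \cite{DKSS}). There is a largest unimodular quotient $\G_{\mathrm{Kac}}$, and every tracial state on $\mc{O}(\wh{\G})$ factors through the corresponding morphism \cite[Appendix A]{So}.

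\begin{cor}\label{c:discrete} Let $\G$ be a discrete quantum group, and let $\Q$ be a quotient of $\G$ with the AP. Suppose that there is a state $\varphi$ on $C(\wh{\G})$ whose restriction to $\mc{O}(\wh{\G})$ factors through $p$. Then $\G$ has the AP. In particular, if $C(\wh{\G})$ has a tracial state and $\G_{\mathrm{Kac}}$ has the AP, then $\G$ has the AP.\end{cor}

\begin{proof} By Theorem \ref{t:main} it suffices to show that $\Ker$ has the AP. Put $\Ker_0=\Ker\cap\mc{O}(\wh{\G})$, let $h$ be the Haar state of $\wh{\G}$, and let $\norm{x}_2=h(x^*x)^{1/2}$.

The orthogonal projections of $\LIH$ onto its Peter--Weyl components have the form $(\id\ten\om)\wh{\Gam}$. They preserve $\Ker$, since $\wh{\Gam}(\Ker)\subseteq\Ker\oten\LIH$. Hence $\Ker_0$ is $\norm{\cdot}_2$-dense in $\Ker$. Moreover, $\wh{\Gam}$ maps $\Ker_0$ into the algebraic tensor product of $\Ker_0$ and $\mc{O}(\wh{\G})$.

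Slicing the third leg of (\ref{e:Z}) shows that $(p\ten\id)\wh{\Gam}(x)=Z^*(1\ten x)Z$ for $x\in\mc{O}(\wh{\G})$. If $x\in\Ker_0$, the right side equals $1\ten x$, and applying $\id\ten\varepsilon$ gives $p(x)=\varepsilon(x)1$. Thus $\varphi=\varepsilon$ on $\Ker_0$.

Choose states $\om_i\in\LOH$ converging to $\varphi$ pointwise on $C(\wh{\G})$. For $x\in\Ker_0$ we then have
$$\Theta_{\om_i}(x)\rightarrow(\varepsilon\ten\id)\wh{\Gam}(x)=x$$
in norm. The maps $\Theta_{\om_i}$ are unital, completely positive and $h$-preserving, so they are contractive for $\norm{\cdot}_2$. It follows that $\norm{\Theta_{\om_i}(x)-x}_2\rightarrow0$ for every $x\in\Ker$. As $h$ is faithful and the net is bounded, $\Theta_{\om_i}(x)\rightarrow x$ weak*. Lemma \ref{l:stable}(2) now shows that $\Ker$ has the AP.\end{proof}

\begin{remark} The hypothesis on $\varphi$ amounts to co-amenability of the quantum homogeneous space associated with $\wh{\Q}\subseteq\wh{\G}$, in the sense of \cite{KKSV}. Its relation to traces was studied by Anderson-Sackaney \cite{AS}.\end{remark}

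We turn to exactness. The first step is to let $\Mcb$ act on reduced crossed products. For $a\in\Mcb$ put $\Theta'(a)=\wh{R}\circ\Theta(a)\circ\wh{R}$. This is a normal completely bounded map with the same completely bounded norm as $\Theta(a)$. From (\ref{e:mult}) and $(\wh{R}\ten R)(\wh{W})=\wh{W}$ we obtain
\begin{equation}\label{e:right}(\Theta'(a)\ten\id)(\wh{W})=\wh{W}(1\ten R(a)).\end{equation}
Hence $\Theta'(a)$ preserves $C_0(\wh{\G})$. By (\ref{e:legs}) it satisfies $\wh{\Gam}\circ\Theta'(a)=(\id\ten\Theta'(a))\circ\wh{\Gam}$. For $\om\in\LOH$ we have
\begin{equation}\label{e:rightom}\Theta'(\wh{\lambda}(\om))=(\id\ten\om\circ\wh{R})\circ\wh{\Gam}.\end{equation}

\begin{prop}\label{p:crossed} Let $(A,\alpha)$ be a $\G$-$C^*$-algebra and let $D=\G\ltimes A$. For each $a\in\Mcb$ there is a linear map $m_a:D\rightarrow D$ with $\norm{m_a}\leq\norm{\Theta(a)}_{cb}$ such that
$$m_a((x\ten1)\alpha(b))=(\Theta'(a)(x)\ten1)\alpha(b),\qquad x\in C_0(\wh{\G}),\ b\in A.$$
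For all $d\in D$ and $\phi\in D^*$, the functional $a\mapsto\phi(m_a(d))$ belongs to $Q^l(A(\G))$.\end{prop}

\begin{proof} Represent $A$ faithfully and non-degenerately on a Hilbert space $\mc{L}$, so that $D\subseteq\B(\LT\ten\mc{L})$ and $\alpha(A)\subseteq\LI\oten\B(\mc{L})$. Let $\wh{V}\in\LI'\oten\LIH$ be the right fundamental unitary of $\wh{\G}$, and put $\delta(d)=\wh{V}_{13}d_{12}\wh{V}_{13}^*$. For a finite sum $d=\sum_k(x_k\ten1)\alpha(b_k)$ we have $\delta(d)=\sum_k\wh{\Gam}(x_k)_{13}\alpha(b_k)_{12}$. Therefore
$$(\id\ten\id\ten\Theta'(a))\delta(d)=\delta\Big(\sum_k(\Theta'(a)(x_k)\ten1)\alpha(b_k)\Big).$$
Since $\delta$ is isometric, $m_a$ is well defined and has the stated bound.

Fix $\phi\in D^*$ and $b\in A$. The map
$$\LO\ni g\mapsto\phi\big(((\id\ten g)(\wh{W})\ten1)\alpha(b)\big)$$
is a bounded linear functional, so it equals $g\mapsto g(y)$ for some $y\in\LI$. Let $d=((\id\ten f)(\wh{W})\ten1)\alpha(b)$ with $f\in\LO$. Then (\ref{e:right}) gives
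$$\phi(m_a(d))=f(yR(a)),$$
which is a normal functional of $a\in\LI$. Elements $d$ of this form span a dense subspace of $D$. The norm of $a\mapsto\phi(m_a(d))$ in $\Mcb^*$ is at most $\norm{\phi}\norm{d}$, and $Q^l(A(\G))$ is norm closed, so the claim holds for all $d\in D$.\end{proof}

\begin{thrm}\label{t:exact} Every locally compact quantum group with the AP is exact.\end{thrm}

\begin{proof} Let $\G$ have the AP, and let $0\rightarrow I\rightarrow A\xrightarrow{q}B\rightarrow0$ be an equivariant exact sequence. Put $D=\G\ltimes A$ and $D_I=\G\ltimes I$, and let $d\in D$ satisfy $(\id\ten q)(d)=0$. We must show that $d\in D_I$, and we may assume that $D_I\neq D$.

We first show that $m_a(d)\in D_I$ for every $a\in A(\G)$. Choose a non-degenerate representation $\rho$ of $D$ with kernel $D_I$, and extend it to $M(D)$. Define non-degenerate representations of $C_0(\wh{\G})$ and $A$ by
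$$\rho_0(x)=\rho(x\ten1),\qquad\rho_1(b)=\rho(\alpha(b)).$$
For $b\in I$ we have $\rho_0(x)\rho_1(b)=0$ for all $x$, so $\rho_1(b)=0$. Thus $\rho_1$ factors through $q$, and consequently
\begin{equation}\label{e:zero}(\id\ten\rho_1)(d)=0.\end{equation}

Let $U=(\id\ten\rho_0)(W)$. For $b\in A$ we have
$$(\id\ten\alpha)\alpha(b)=(\Gam\ten\id)\alpha(b)=W_{12}^*\alpha(b)_{23}W_{12}$$
in $M(\mc{K}(\LT)\ten D)$. Applying $\id\ten\rho$ to this identity, and using (\ref{e:op}), we obtain
$$U\big((\id\ten\rho_1)\alpha(b)\big)U^*=1\ten\rho_1(b),\qquad U(x\ten1)U^*=(\id\ten\rho_0)\wh{\Gam}^{op}(x)$$
for $b\in A$ and $x\in C_0(\wh{\G})$. Let $\om\in\LOH$, and let $\om'\in\B(\LT)_*$ extend $\om\circ\wh{R}$. For $e=(x\ten1)\alpha(b)$, these relations and (\ref{e:rightom}) give
\begin{align*}(\om'\ten\id)\big(U(\id\ten\rho_1)(e)U^*\big)&=\rho_0\big((\id\ten\om\circ\wh{R})\wh{\Gam}(x)\big)\rho_1(b)\\
&=\rho\big(m_{\wh{\lambda}(\om)}(e)\big).\end{align*}
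The two outer expressions are bounded and linear in $e$, so they agree for all $e\in D$. Taking $e=d$ and using (\ref{e:zero}), we find $\rho(m_{\wh{\lambda}(\om)}(d))=0$. Hence $m_a(d)\in D_I$ for all $a\in A(\G)$.

Now let $(a_i)$ be a net in $A(\G)$ converging weak* to $1$ in $\Mcb$. By Proposition \ref{p:crossed}, $m_{a_i}(d)\rightarrow m_1(d)=d$ weakly in $D$. The norm closed subspace $D_I$ is weakly closed, so $d\in D_I$.\end{proof}

Weak amenability implies the AP \cite{DKV}, so the two theorems combine as follows.

\begin{cor} Every locally compact quantum group obtained from weakly amenable ones by finitely many extensions has the AP and is exact. The same holds for every cocycle bicrossed product of a matched pair $(G_1,G_2)$ of locally compact groups in which $G_2$ has the AP.\end{cor}

\begin{proof} Apply Corollaries \ref{c:extension} and \ref{c:bicrossed}, followed by Theorem \ref{t:exact}.\end{proof}

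\end{document}
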